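# Optimal +2 Spanners under One Failure, and Better Fault-Tolerant Additive Spanners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every unweighted undirected $n$-vertex graph has a $+2$ spanner with $O(n^{3/2})$ edges that tolerates the failure of any one edge or vertex. The previous bound was $O(n^{5/3})$, and the new bound is optimal even without failures. We also construct a vertex-fault-tolerant spanner with constant additive error and $O(n^{4/3}\log n)$ edges, where the exponent is again optimal. For $f$ edge failures and size $O(fn^{4/3})$, we reduce the additive error from $20f+6$ to $6f+6$.

## 1. Introduction

Let $G=(V,E)$ be a simple unweighted undirected graph on $n$ vertices. A spanning subgraph $H$ is an *$f$-EFT $+\beta$ spanner* if
$$d_{H-F}(s,t)\le d_{G-F}(s,t)+\beta$$
for all $s,t$ and all sets $F$ of at most $f$ edges. An *$f$-VFT* spanner is defined in the same way for sets $F$ of at most $f$ vertices, with $s,t\notin F$. For an *$\alpha$-multiplicative* spanner, the right side is $\alpha\,d_{G-F}(s,t)$.

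### Previous results

Bilò, Grandoni, Gualà, Leucci and Proietti [5], improving on Braunschvig et al. [8] and Parter [14], constructed the following.

- 1-EFT spanners with errors $2,4,10,14$ and respective sizes $O(n^{5/3})$, $O(n^{3/2})$, $\tilde O(n^{7/5})$, $O(n^{4/3})$.
- 1-VFT spanners with errors $2,4$ and respective sizes $O(n^{5/3})$, $O(n^{3/2}\sqrt{\log n})$. Parter's $+6$ VFT spanner also has size exponent $3/2$.
- $f$-EFT spanners with error $2f(\beta+\alpha-1)+\beta$, obtained as the union of a $+\beta$ spanner and an $\alpha$-multiplicative $f$-EFT spanner.

To our knowledge these are still the best bounds in their regimes. Later work gives denser $+2$ and $+4$ spanners for two or more failures [6, 7, 12], and fault-tolerant $(\alpha,\beta)$-spanners with $\alpha>1$ [16].

Three lower bounds are relevant.

- A $+2$ spanner may need $\Omega(n^{3/2})$ edges, since it must keep every edge of the incidence graph of a projective plane.
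- Constant additive error is impossible with $O(n^{4/3-\varepsilon})$ edges [1].
- With $f$ edge failures, size $O_f(n^{2-\varepsilon})$ forces error $\Omega(\varepsilon f)$ [6].

### New results

**Theorem 1.** Every graph has a subgraph with at most $9n^{3/2}+3n$ edges that is both a 1-EFT and a 1-VFT $+2$ spanner.

**Theorem 2.** The union of any $+\beta$ spanner and any $\alpha$-multiplicative $f$-EFT spanner is an $f$-EFT spanner with additive error $(f+1)\beta+f(\alpha-1)$.

**Theorem 3.** For every $f\ge1$, every graph has $f$-EFT spanners with

- (a) error $6(f+1)$ and $O(fn^{4/3})$ edges;
- (b) error $4(f+1)$ and $2^{O(f)}n^{7/5}\log n$ edges;
- (c) error $2(f+1)$ and $2^{O(f)}n^{3/2}$ edges.

**Theorem 4.** Every graph has a 1-VFT $+318$ spanner with $O(n^{4/3}\log n)$ edges.

We have not optimized the constant 318. The constructions take polynomial time, with $f$ fixed in Theorem 3(b,c). Only 3(b) is randomized.

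| Failures | Size | Previous error [5] | New error |
|---|---|---|---|
| one edge or vertex | $O(n^{3/2})$ | 4 (extra $\sqrt{\log n}$ in size for a vertex) | **2** |
| one edge | $\tilde O(n^{7/5})$ | 10 | **8** |
| one edge | $O(n^{4/3})$ | 14 | **12** |
| one vertex | $\tilde O(n^{4/3})$ | no constant known | **318** |
| $f$ edges | $O(fn^{4/3})$ | $20f+6$ | $\mathbf{6f+6}$ |
| $f$ edges, $f$ fixed | $\tilde O(n^{7/5})$ | $16f+4$ | $\mathbf{4f+4}$ |
| $f$ edges, $f$ fixed | $O(n^{3/2})$ | $8f+2$ | $\mathbf{2f+2}$ |

## 2. Preliminaries

We assume $G$ is connected, since components can be treated separately, and we write $d=d_G$. The *excess* of a walk is its length minus the distance in $G$ between its ends. Passing to a subwalk does not increase the excess. Appending an edge increases it by at most 2.

We use the clustering of [5].

**Lemma 5.** For integers $k,D\ge1$ there are a set $S$ of at most $kn/D$ *centers* and sets $C(v)\subseteq S\cap N(v)$ of size at most $k$ with the following property. Call $v$ *heavy* if $|C(v)|=k$. Let $H_0$ consist of all edges $vc$ with $c\in C(v)$ and all edges with a non-heavy endpoint. Then $H_0$ has at most $(k+D)n$ edges.

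*Proof.* Start with all sets empty. While some $c\notin S$ has at least $D$ non-heavy neighbors, add $c$ to $S$ and to $C(v)$ for each such neighbor $v$. Each step increases $\sum_v|C(v)|\le kn$ by at least $D$, which bounds $|S|$.

At the end, consider an edge $vw$ with $v$ non-heavy. If $w\in S$, then $w\in C(v)$. If $w\notin S$, then $w$ has fewer than $D$ non-heavy neighbors. The edge bound follows. ∎

Theorems 3 and 4 use two published results, stated here. Theorems 1 and 2 use neither.

**Fact A** (Cygan, Grandoni and Kavitha [11]). For $S\subseteq V$, one can compute in polynomial time a subgraph $A_S$ with $O(n\sqrt{|S|})$ edges such that $d_{A_S}(c,c')\le d(c,c')+2$ for all $c,c'\in S$.

**Fact B** (Baswana, Choudhary and Roditty [3]). For every $k\ge 1$, an $N$-vertex digraph with a specified source has a subgraph with at most $2^kN$ arcs that preserves reachability from the source after any failure of at most $k$ arcs. It is computable in time $2^k\,\mathrm{poly}(N)$.

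## 3. The optimal +2 spanner

The earlier constructions preserve every post-failure distance from every center. This can require $\Omega(n^{3/2}\sqrt{|S|})$ edges [15]. We instead keep two weaker guarantees, at a cost of $O(n)$ edges per center. We then show that a few more edges prevent a minimal counterexample from escaping both guarantees.

Storing only one end edge of each replacement path is an idea of Parter and Peleg [15]. Distinguishing detours by whether they meet a tree path appears in [14].

### 3.1 A linear-size structure for one root

Fix a root $r$ and a BFS tree $T_r$, and write $|u|=d(u,r)$. An *element* is a vertex or an edge. View the tree path $\pi(u)$ from $u$ to $r$ as an alternating sequence of elements. *Above* means strictly closer to $r$ in this sequence, and *below* means strictly farther.

For $0\le j<|u|$, obtain $G_{u,j}$ from $G$ by deleting the edges and internal vertices of the tree path from $u$ to its ancestor of depth $j$. Thus $G_{u,0}\subseteq G_{u,1}\subseteq\cdots$. Put $\lambda_j(u)=d_{G_{u,j}}(u,r)$.

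The graph $K_r$ contains $T_r$. For each $u$, it also contains the first edge of a shortest $u$–$r$ path in $G_{u,j}$ for each of the following indices, whenever the index and the path exist:

- $j=0$ and $j=1$;
- for each $\kappa\in\{0,1,2\}$, the least $j$ with $\lambda_j(u)\le |u|+\kappa$.

Hence $K_r$ has at most $6n$ edges.

For an element $x$ of $T_r$ and a vertex $a$ above it, let $[x,a)$ be the set of elements on the tree path from $x$ to $a$, including $x$ and excluding $a$.

**Lemma 6.** Let $x\ne r$ be an element and $u\ne x$ a vertex.

- (a) If $d_{G-x}(u,r)\le|u|+2$, then $d_{K_r-x}(u,r)=d_{G-x}(u,r)$.
- (b) If $x\in T_r$, $a$ is a vertex above $x$ with $|a|\le1$, and $u\notin[x,a)$, then $d_{K_r-x}(u,r)\le d_{G-[x,a)}(u,r)$.

*Proof.* Part (a) is trivial if $x\notin T_r$. Otherwise, in (a) let $a$ be the first vertex above $x$, so that $G-[x,a)=G-x$. In both parts put $X=[x,a)$ and $\ell=d_{G-X}(u,r)$, which we may assume finite. We prove $d_{K_r-x}(u,r)\le\ell$ by induction on $\ell$.

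If $x\notin\pi(u)$, the tree path suffices. This includes the case $u=r$. So let $x\in\pi(u)$. We claim that some shortest $u$–$r$ path in $G-X$ begins with an edge of $K_r$. Let $W$ be any shortest $u$–$r$ path in $G-X$.

Suppose $W$ contains a vertex $w\ne u$ of $\pi(u)$ below $x$. The tree path from $u$ to $w$ avoids $X$ and is shortest in $G$. Substituting it for $W[u,w]$ proves the claim.

Otherwise $W$ avoids all internal vertices of the tree path from $u$ to $a$. It also avoids the edges of that path, because each of them has an internal endpoint or equals $x$. With $j=|a|$ we therefore have $W\subseteq G_{u,j}\subseteq G-X$, so $\lambda_j(u)=\ell$.

- In (b) we have $j\le1$, so the required first edge was stored.
- In (a) we have $\ell=|u|+\kappa$ with $\kappa\in\{0,1,2\}$. The index $j'$ selected for $\kappa$ satisfies $j'\le j$. Its path has length at most $\ell$ and lies in $G_{u,j'}\subseteq G-X$, and its first edge was stored.

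This proves the claim. Let $uu'$ be the first edge it provides. Then $u'\notin X$ and $d_{G-X}(u',r)=\ell-1$. In (a) we also have $\ell-1\le|u|+1\le|u'|+2$. The induction hypothesis applies to $u'$ and completes the proof. ∎

### 3.2 Construction

Apply Lemma 5 with $k=2$ and $D=\lceil\sqrt{20n}\rceil$. Let $H$ contain $H_0$, the graphs $K_r$ for all $r\in S$, and the following *entry edges*.

For each $t\in V$, $r\in C(t)$ and $c\in S$, write the path from $r$ to $c$ in $T_r$ as $q_0=r,q_1,q_2,\dots$. For each $\delta\in\{-1,0\}$, take the least $i$, if there is one, such that
$$q_i\ne t\quad\text{and}\quad d(t,q_i)\le i+\delta. \tag{1}$$
Fix a shortest path in $G$ from $t$ to $q_i$, and add its first edge.

There are at most $4n|S|$ entry edges. Since $|S|\le 2n/D$,
$$|E(H)|\le(2+D)n+10n|S|\le 9n^{3/2}+3n .$$

### 3.3 Proof of Theorem 1

Fix a failed element $x$. If nothing fails, let $x$ be a dummy element outside $G$. We prove $d_{H-x}(s,t)\le d_{G-x}(s,t)+2$ by induction on the finite distance $d_{G-x}(s,t)$. The case $s=t$ is trivial.

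If some shortest $s$–$t$ path in $G-x$ has its first or last edge in $H$, remove that edge and apply induction. We may therefore assume:

> (†) No shortest $s$–$t$ path in $G-x$ has its first or last edge in $H$.

In particular, $s$ and $t$ are heavy. Choose $c\in C(s)$ and $r\in C(t)$ such that the edges $sc$ and $tr$ lie in $G-x$. Let $P$ be a shortest $s$–$t$ path in $G-x$. As $tr\in H-x$, it suffices to show
$$d_{K_r-x}(s,r)\le|P|+1. \tag{2}$$
Let $Q=(q_0=r,q_1,\dots,c)$ be the path from $r$ to $c$ in $T_r$.

**Case 1: $x\notin Q$.** Then $d_{G-x}(s,r)\le1+d(c,r)\le d(s,r)+2$. Lemma 6(a) gives $d_{K_r-x}(s,r)=d_{G-x}(s,r)\le|P|+1$.

**Case 2: $x\in Q$.** Let $q_0,\dots,q_p$ be the vertices above $x$. Thus $x$ is the vertex $q_{p+1}$ or the edge $q_pq_{p+1}$.

*Claim: $P$ contains no vertex $q_j\neq t$ with $j\le p$.*

Suppose it does, and write $d_P(t,q_j)=j+\delta$. We have $\delta\ge-1$, since $t$ has depth 1 and $q_j$ has depth $j$. We have $\delta\le1$, since the walk $t,q_0,\dots,q_j$ avoids $x$.

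If $\delta=1$, substitute this walk for $P[t,q_j]$. The result is a shortest path whose edge at $t$ is $tr\in H$, contradicting (†).

If $\delta\le0$, then $j$ satisfies (1), so the construction selected an index $i\le j$ for $t,r,c,\delta$. The fixed path $W$ from $t$ to $q_i$ has length at most $i+\delta\le i$. Each vertex of $W$ other than $q_i$ is within distance $i-1$ of $t$. Hence every vertex of $W$ has depth at most $i\le p$, and $W$ avoids $x$.

Now $W$ followed by $Q[q_i,q_j]$ avoids $x$, has length at most $j+\delta$, and starts with an entry edge. Substituting it for $P[t,q_j]$ again contradicts (†). This proves the claim.

Put $a=t$ if $t\in\{q_0,\dots,q_p\}$, in which case $t=q_1$. Otherwise put $a=r$. Then $a$ is above $x$ and $|a|\le1$.

The walk consisting of $P$ followed by $tr$ avoids $x$. By the claim, it avoids all vertices of $[x,a)$. Every edge of $[x,a)$ other than $x$ has an endpoint in $[x,a)$, so the walk lies in $G-[x,a)$. Lemma 6(b) now gives (2). ∎

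## 4. Several edge failures

### 4.1 A rank bound and the proof of Theorem 2

Given a graph $A$ and an edge set $F$, call a pair $u,v$ *affected in $A$* if $d_{A-F}(u,v)>d_A(u,v)$.

**Lemma 7.** If $|F|\le f$ and every two distinct vertices of a set $U$ form an affected pair in $A$, then $|U|\le f+1$.

*Proof.* Let $\Lambda$ and $\Lambda'$ be the Laplacians of $A$ and $A-F$. For $\eta>0$, put $Y=I+\eta\Lambda$ and $Y'=I+\eta\Lambda'$. Both are positive definite. Each deleted edge contributes a positive semidefinite matrix of rank one to $Y-Y'$. Since inversion reverses the positive definite order,
$$\Delta=(Y')^{-1}-Y^{-1}=(Y')^{-1}(Y-Y')Y^{-1}$$
is positive semidefinite, and it has rank at most $f$. Thus $\Delta_{uv}=\langle y_u,y_v\rangle$ for some vectors $y_u\in\mathbb R^f$.

For small $\eta$ we have $Y^{-1}=\sum_{m\ge0}\eta^m(-\Lambda)^m$. The $(u,v)$ entry of $(-\Lambda)^m$ is zero for $m<d_A(u,v)$. For $m=d_A(u,v)$ it is the number $N_{uv}>0$ of shortest $u$–$v$ paths in $A$. The same expansion applies to $A-F$. So for an affected pair,
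$$\Delta_{uv}=-N_{uv}\,\eta^{d_A(u,v)}+O\big(\eta^{d_A(u,v)+1}\big).$$
For small enough $\eta$, the vectors $y_u$ with $u\in U$ therefore have pairwise negative inner products.

It is classical that $\mathbb R^f$ contains at most $f+1$ such vectors. Indeed, suppose there are $f+2$ of them, $y_0,\dots,y_{f+1}$. A linear dependence among $y_1,\dots,y_{f+1}$ gives
$$w=\sum_{i\in J}a_iy_i=\sum_{j\in J'}b_jy_j,$$
with $J,J'$ disjoint, $J\neq\emptyset$, and all coefficients positive. Taking the inner product of the two expressions gives $\langle w,w\rangle\le0$, so $w=0$. But $\langle w,y_0\rangle<0$, a contradiction. ∎

**Corollary 8.** Let $|F|\le f$. Any sequence of vertices of $A$ can be cut into at most $f+1$ consecutive *runs* such that the first and last vertices of each run form an unaffected pair.

*Proof.* Extend each run to the last term of the whole sequence that forms an unaffected pair with the run's first term. Start the next run immediately after it. The first terms of the runs are pairwise affected, so Lemma 7 applies. ∎

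For $A=G$ and a shortest path of $G-F$, this recovers a form of the restoration lemma of Afek et al. [2]. The useful feature here is that the sequence need not be a path in $A$.

**Proof of Theorem 2.** Let $A$ be the additive spanner and $M$ the multiplicative one. Let $P$ be a shortest $s$–$t$ path in $G-F$, and apply Corollary 8 in $A$ to its vertex sequence.

A run from $u$ to $v$ satisfies $d_{A-F}(u,v)=d_A(u,v)\le d_P(u,v)+\beta$. Each of the at most $f$ edges of $P$ between runs can be replaced by a path of length at most $\alpha$ in $M-F$. The total error is at most $(f+1)\beta+f(\alpha-1)$. ∎

### 4.2 Moving between consecutive centers

To remove the term $f(\alpha-1)$, we extend the inter-cluster edges of [5] to $f$ failures.

**Lemma 9.** Apply Lemma 5 with $k=2f+1$. There is a set $B$ of $O(f|S|^2)$ edges with the following property.

Let $F$ consist of at most $f$ edges or vertices, and let $P$ be a shortest $s$–$t$ path in $G-F$. Let $v_1,\dots,v_m$ be its heavy vertices in order, and put $z_i=d_P(s,v_i)$. Then one can choose $c_i\in C(v_i)$ such that each edge $v_ic_i$ lies in $G-F$ and
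$$d_{(H_0\cup B)-F}(c_i,c_{i+1})\le z_{i+1}-z_i+2\qquad(1\le i<m).$$

*Proof.* Put $\tau=4f+1$. For each ordered pair $(c,c')$ of centers, maintain an initially empty list $B_{cc'}$ of oriented edges $(u',v')$ with $c\in C(u')$ and $c'\in C(v')$. The list *covers* $(u,v)$ if it has $\tau$ members such that

- their first coordinates are all equal to $u$ or are pairwise distinct, and
- their second coordinates are all equal to $v$ or are pairwise distinct.

Process each oriented edge $(u,v)$ with heavy endpoints once. Suppose that, for some $c\in C(u)$, at least $f+1$ of the lists $B_{cc'}$ with $c'\in C(v)$ do not cover $(u,v)$. In that case add $(u,v)$ to those lists and add $uv$ to $B$.

Viewed as a bipartite graph, each list has maximum degree at most $\tau$ and matching number at most $\tau$. It therefore has at most $2\tau^2$ members. Hence $|B|\le2\tau^2|S|^2/(f+1)=O(f|S|^2)$.

We choose the centers in order. Each failure destroys at most one edge from $v_i$ to $C(v_i)$, so $c_1$ exists. Suppose $c=c_i$ has been chosen, and put $u=v_i$, $v=v_{i+1}$. If $P[u,v]\subseteq H_0\cup B$, any center in $C(v)$ whose edge to $v$ survives will do.

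Otherwise $P[u,v]$ is a single edge that was not added to $B$. Then at least $f+1$ of the lists $B_{cc'}$ with $c'\in C(v)$ cover $(u,v)$. Choose one for which $vc'$ survives.

Its $\tau$ covering members give $\tau$ walks $c,u',v',c'$ in $H_0\cup B$. The edges $cu$ and $vc'$ survive. Thus a failed edge occurs in at most four of the walks: once as first edge, once as last edge, and twice as middle edge. A failed vertex occurs in at most two. Some walk survives, and we take $c_{i+1}=c'$. ∎

For the rest of the paper, $H\supseteq H_0\cup B\cup A_S$, with $A_S$ from Fact A. For each $(s,t,F)$ with $s,t$ connected in $G-F$, fix a shortest path $P$ and a center sequence as in Lemma 9. If $m=0$ then $P\subseteq H_0$, so assume $m\ge1$. For $i\le j$ define
$$\operatorname{err}(i,j)=d_{H-F}(c_i,c_j)-(z_j-z_i).$$
Lemma 9 and the triangle inequality give, for $i\le j\le l$,
$$\operatorname{err}(i,i+1)\le2,\qquad \operatorname{err}(i,l)\le\operatorname{err}(i,j)+\operatorname{err}(j,l). \tag{3}$$
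The parts of $P$ before $v_1$ and after $v_m$ lie in $H_0$, so
$$d_{H-F}(s,t)\le|P|+\operatorname{err}(1,m)+2. \tag{4}$$
Since the edges $v_ic_i$ survive,
$$\big|d_{G-F}(c_i,c_j)-(z_j-z_i)\big|\le2. \tag{5}$$
In particular, each center occurs at most three times in the sequence. Finally, Fact A gives
$$d_{A_S}(c_i,c_j)\le d(v_i,v_j)+4\le z_j-z_i+4. \tag{6}$$

### 4.3 Proof of Theorem 3

**Part (a).** Take $D=(2f+1)\lceil n^{1/3}\rceil$, so that $|S|\le n^{2/3}$. Then $H=H_0\cup B\cup A_S$ has $O(fn^{4/3})$ edges.

Apply Corollary 8 in $H$ to $c_1,\dots,c_m$. By (6), each run $[i,j]$ has $\operatorname{err}(i,j)\le4$. By (3) and (4), the total error is at most $4(f+1)+2f+2=6(f+1)$.

**A rooted structure for (b) and (c).** For each vertex $\rho$ there is a subgraph $J_\rho$ with $2^{O(f)}n$ edges such that, whenever $|F|\le f$,
$$d_{G-F}(\rho,v)\le d(\rho,v)+10\quad\Longrightarrow\quad d_{J_\rho-F}(\rho,v)=d_{G-F}(\rho,v). \tag{7}$$

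To construct it, form a digraph on $V\times\{0,\dots,10\}$. Include the arc $(u,i)\to(v,j)$ when $uv\in E$ and $d(\rho,u)+i+1=d(\rho,v)+j$. Walks from $(\rho,0)$ to $(v,j)$ correspond exactly to $\rho$–$v$ walks in $G$ of excess $j$. Each edge of $G$ gives at most 22 arcs. Apply Fact B with source $(\rho,0)$ and $22f$ failures, and project the retained arcs back to $G$.

**Part (c).** Take $D=(2f+1)\lceil\sqrt n\rceil$, so that $|S|\le\sqrt n$, and add $J_\rho$ for all $\rho\in S$. The size is $2^{O(f)}n^{3/2}$.

Apply Corollary 8 in $G$ to the vertices of $P$. Each run is a subpath of excess 0. Attaching each connecting edge to the preceding run splits $P$ into at most $f+1$ subpaths of excess at most 2.

A subpath with no heavy vertex lies in $H_0$. If a subpath contains $v_i$, the walks from $c_i$ through $v_i$ to its two ends avoid $F$ and have excess at most 4. By (7), its ends are joined in $H-F$ with error at most 2. The total error is at most $2(f+1)$.

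**Part (b).** We use Chechik's distinction between paths with few and many heavy vertices [10]. Take $D=(2f+1)\lceil n^{2/5}\rceil$ and $\mu=\lceil n^{1/5}\rceil$, so that $|S|\le n^{3/5}$. Add the following to $H_0\cup B\cup A_S$.

1. For each pair of centers, add a shortest walk between them among those using at most $\mu$ edges outside $H_0$, if such a walk exists. This adds $O(n^{7/5})$ edges.
2. Sample each center independently with probability $\min\{1,\gamma f\log n/\mu\}$, for a large constant $\gamma$. Add $J_\rho$ for each sampled $\rho$.

There are $n^{O(f)}$ fixed center sequences, and any $\mu$ consecutive terms of one contain at least $\mu/3$ distinct centers. So, with high probability, every such window contains a sampled center and only $O(fn^{2/5}\log n)$ centers are sampled. Fix such an outcome. The size bound follows.

Apply Corollary 8 in $H$ to $c_1,\dots,c_m$. We claim that each run $[i,j]$ satisfies
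$$\operatorname{err}(i,j+1)\le4\ \text{ if }j<m,\qquad d_{H-F}(c_i,t)\le|P|-z_i+3\ \text{ if }j=m. \tag{8}$$
Since $d_{H-F}(s,c_1)\le z_1+1$, this gives total error at most $1+4f+3=4(f+1)$.

Suppose the run has at most $\mu$ terms. The walk from $c_i$ to $c_j$ along $P[v_i,v_j]$ is eligible in step 1, so $d_H(c_i,c_j)\le z_j-z_i+2$. The pair is unaffected, so $\operatorname{err}(i,j)\le2$, and (8) follows.

Otherwise the run contains a sampled center $c_l$. By (5) and (6),
$$z_j-z_i-2\le d_{H-F}(c_i,c_j)=d_H(c_i,c_j)\le d(v_i,v_j)+4.$$
Thus $P[v_i,v_j]$ has excess at most 6. Let $w$ be the successor of $v_j$ on $P$ if $j<m$, and let $w=v_j$ if $j=m$.

The walks from $c_l$ through $v_l$ along $P$ to $v_i$ and to $w$ avoid $F$ and have excess at most 10. By (7), $d_{H-F}(v_i,w)\le d_P(v_i,w)+2$. The part of $P$ from $w$ to $v_{j+1}$, or to $t$ when $j=m$, lies in $H_0$. Adding the edge $c_iv_i$, and also $v_{j+1}c_{j+1}$ when $j<m$, proves (8). ∎

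## 5. A vertex failure with $O(n^{4/3}\log n)$ edges

Lemma 7 has no analogue for vertex failures: deleting the center of a star affects every pair of leaves. Instead, we protect each pair of centers against only $O(\log n)$ selected vertices. We then show that every replacement path can be traversed in a constant number of steps, each with constant error.

Use Section 4.2 with $f=1$, $F=\{x\}$ for a vertex $x$, and $D=3\lceil n^{1/3}\rceil$. Start with $H=H_0\cup B\cup A_S$, which has $O(n^{4/3})$ edges. When nothing fails, (4) and (6) already give error at most 6.

### 5.1 Construction

For each unordered pair of centers $c,c'$, fix a shortest path $Q=Q(c,c')$ in $A_S$. Every subpath of $Q$ has excess at most 2. For an internal vertex $y$ of $Q$, put
$$\varepsilon(y)=d_{G-y}(c,c')-|Q|,$$
which may be infinite. Let $\Phi(c,c')$ contain, for each of the two ends of $Q$:

- all internal vertices at most 9 steps from that end;
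- for each power of two $1\le2^\kappa\le n$, the first internal vertex $y$ more than 9 steps from that end with $\varepsilon(y)\ge2^\kappa$, if there is one.

Then $|\Phi(c,c')|=O(\log n)$.

For a fixed triple $(s,t,x)$, call a pair of indices $i\le j$ *good* if $x\notin Q(c_i,c_j)$ or $x\in\Phi(c_i,c_j)$. Call it *deficient* if it is good and $\operatorname{err}(i,j)>4$ in the current $H$. By (6), a deficient pair has $x\in\Phi(c_i,c_j)$.

We now buy paths, in the style of [4, 13]:

> While some triple has a nonempty index interval $I=[a,b]$ in which every index belongs to a deficient pair contained in $I$, add $P[v_a,v_b]$ to $H$.

A purchase adds fewer than $|I|$ edges, since only edges between heavy vertices can be missing. The interval contains at least $|I|/2$ deficient pairs. Each center occurs at most three times, so these pairs give at least $|I|/18$ distinct *records* $(\{c,c'\},x)$ with $x\in\Phi(c,c')$.

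After the purchase, each of these pairs has $\operatorname{err}\le2$. By (5), for each of the records, $d_{H-x}(c,c')$ has strictly decreased to a value at most $d_{G-x}(c,c')+4$. This can happen at most five times per record. There are $O(|S|^2\log n)$ records in all, so the purchases add $O(n^{4/3}\log n)$ edges.

At termination, the following holds for every triple.

> (★) Every nonempty index interval $I$ contains an index $r$ such that each good pair in $I$ involving $r$ has $\operatorname{err}\le4$.

### 5.2 Proof of Theorem 4

Fix $(s,t,x)$, and apply (★) to $[1,m]$ to obtain $r$. We show that $\operatorname{err}(1,r)\le158$. The same argument on the reversed path gives $\operatorname{err}(r,m)\le158$. Then (3) and (4) give total error at most 318.

The pair $(r,r)$ is good. Let $u+1\le r$ be the least index such that $(u+1,r)$ is good. Then $\operatorname{err}(u+1,r)\le4$. If $u=0$ we are done. Otherwise, by (3), it suffices to prove
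$$\operatorname{err}(1,u)\le152. \tag{9}$$

For $1\le i\le m$ define
$$h_i=d(v_i,x),\qquad L_i=z_i-h_i+3,\qquad R_i=z_i+h_i-3.$$
Both $L_i$ and $R_i$ are nondecreasing in $i$, because $|h_i-h_j|\le|z_i-z_j|$.

For $i\le u$, the pair $(i,r)$ is not good. So $x$ lies on $Q(c_i,c_r)$ at least 10 steps from $c_i$. Hence $10\le d(c_i,x)+2\le h_i+3$, which gives $R_i-L_i\ge8$.

**Step 1: blocks.** Put $a_1=1$. Let $a_{p+1}$ be the least index $i\le u$ with $L_i\ge R_{a_p}$, as long as one exists. These indices begin consecutive blocks $I_1,\dots,I_N$ that partition $[1,u]$. With $\ell_p=L_{a_p}$, we have
$$\ell_p+8\le R_{a_p}\le\ell_{p+1}\quad(p<N),\qquad \ell_p\le L_i<R_{a_p}\le R_i\quad(i\in I_p). \tag{10}$$

If $i\le j$ lie in the same block, then $L_j<R_i$, that is, $h_i+h_j-2>z_j-z_i+4$. Any $c_i$–$c_j$ path through $x$ has length at least $h_i+h_j-2$. By (6), $Q(c_i,c_j)$ therefore avoids $x$, and $\operatorname{err}(i,j)\le4$. With (3), this gives
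$$\operatorname{err}(i,j)\le4+6(q-p)\qquad(i\le j,\ i\in I_p,\ j\in I_q). \tag{11}$$

For $2\le p\le N-2$, put $w_p=\ell_{p+2}-\ell_{p-1}\ge24$.

**Step 2: two routes to $x$.** *If $i\in I_p$ and $2\le p\le N-2$, then $G$ has two $v_i$–$x$ walks, each of length at most $h_i+w_p-8$, that share only $v_i$ and $x$.*

Put $a=a_{p-1}$ and $b=a_{p+1}$. Let $W_a$ and $W_b$ be shortest paths in $G$ from $v_a$ and $v_b$ to $x$. The first walk follows $P$ backward to $v_a$ and then $W_a$. The second follows $P$ forward to $v_b$ and then $W_b$. By (10), their lengths exceed $h_i$ by
$$L_i-L_a\le\ell_{p+1}-\ell_{p-1}\le w_p-8\qquad\text{and}\qquad R_b-R_i\le\ell_{p+2}-\ell_p\le w_p-8,$$
respectively. We rule out the three possible further intersections, using that $P$ is shortest in $G-x$.

- If $W_a$ and $W_b$ share a vertex other than $x$, then $z_b-z_a\le h_a+h_b-2$, so $L_b-R_a\le4$. But $L_b-R_a\ge\ell_{p+1}-\ell_p\ge8$.
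- If $W_a$ meets $P[v_i,v_b]$ at $y$, then $h_a\ge d_P(v_a,y)+d(y,x)\ge z_i-z_a+h_i$, so $R_a\ge R_i$. But $R_a\le\ell_p<R_i$.
- If $W_b$ meets $P[v_a,v_i]$, then likewise $h_b\ge z_b-z_i+h_i$, so $L_b\le L_i$. But $L_i<R_{a_p}\le L_b$.

**Step 3: a criterion for goodness.** *Let $1\le i<j\le m$, and suppose one of $i,j$ lies in $I_p$, where $2\le p\le N-2$. If $L_j-R_i\ge2w_p$, then $(i,j)$ is good.*

We may assume $x\in Q=Q(c_i,c_j)$. By (6), $|Q|\le h_i+h_j+4$. By (5), $c_i$ and $c_j$ are connected in $G-x$, and
$$n\ge\varepsilon(x)\ge z_j-z_i-h_i-h_j-6=L_j-R_i-12\ge2(w_p-6)>0.$$

Let $e\in\{i,j\}$ be an index lying in $I_p$. If $x$ is at most 9 steps from $c_e$ on $Q$, then $x\in\Phi(c_i,c_j)$ and we are done.

Otherwise, consider any vertex $y$ of $Q$ strictly between $c_e$ and $x$ and more than 9 steps from $c_e$. We have $y\ne v_e$, since a neighbor of $c_e$ can occur at most 3 steps from $c_e$ on $Q$. So one of the two walks of Step 2 from $v_e$ avoids $y$.

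Replace $Q[c_e,x]$, which has length at least $h_e-1$, by the edge $c_ev_e$ followed by that walk. The resulting $c_i$–$c_j$ walk avoids $y$ and shows that
$$\varepsilon(y)\le w_p-6\le\varepsilon(x)/2.$$

Let $2^\kappa$ be the largest power of two not exceeding $\varepsilon(x)$. Every such $y$ has $\varepsilon(y)<2^\kappa$. Thus $x$ is the vertex selected for the end $c_e$ and the threshold $2^\kappa$, and $x\in\Phi(c_i,c_j)$.

**Step 4: distant blocks give good pairs.** Put $g_p=\ell_N-\ell_p\ge0$. For $2\le p\le N-2$, the pair $(a_p,r)$ is not good. Since $L_r\ge\ell_N$, Step 3 yields
$$g_{p+2}\le L_r-R_{a_p}<2w_p=2(g_{p-1}-g_{p+2}).$$
Therefore
$$g_{p-1}>\tfrac32\,g_{p+2}\qquad(2\le p\le N-2). \tag{12}$$

Now let $i\in I_p$ and $j\in I_q$, with $p\ge1$ and $p+12\le q\le N-2$. Then $R_i\le R_{a_{p+1}}\le\ell_{p+2}\le\ell_{q-10}$, while $L_j\ge\ell_{q-1}$. Applying (12) at $q-9$, $q-6$ and $q-3$ gives
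$$L_j-R_i\ge g_{q-10}-g_{q-1}\ge\left(\tfrac{27}{8}-1\right)g_{q-1}\ge2g_{q-1}\ge2w_q.$$
By Step 3, applied with $j\in I_q$, the pair $(i,j)$ is good.

**Step 5: conclusion.** If $N\le2$, then (9) follows from (11). Otherwise write $I_1\cup\dots\cup I_{N-2}=[1,u']$, and apply (★) to this interval to obtain $r'$.

Consider either of the pairs $(1,r')$ and $(r',u')$. If its block numbers differ by at least 12, it is good by Step 4, and its error is at most 4. If they differ by at most 11, its error is at most 70 by (11). Hence $\operatorname{err}(1,u')\le140$.

Each of the last two blocks adds at most $2+4$. So $\operatorname{err}(1,u)\le152$, which proves (9) and the theorem. ∎

## 6. Remaining questions

Theorem 1 settles the size of single-failure $+2$ spanners up to a constant factor. Theorem 4 settles the size exponent for constant additive error under one vertex failure. We do not know whether one failure can be tolerated with error 4 and $\tilde O(n^{7/5})$ edges, or with error 6 and $O(n^{4/3})$ edges, as in the fault-free constructions [10, 4]. For multiplicative spanners, by comparison, a fixed number of edge failures costs only a constant factor over the standard size bound [9].
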